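\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Self-similar solutions of coagulation equations]{Positive self-similar solutions of coagulation equations of homogeneity one and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 45K05, secondary 35C06, 45M20, 47H10, 82C05}
\keywords{Coagulation equation, self-similar profile, shear kernel, gelation, cone, weak Harnack inequality, multiplicity, nonexistence}

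\begin{abstract}
We construct positive, exponentially decaying self-similar profiles of Smoluchowski's coagulation equation for a wide class of kernels that are homogeneous of degree $\lambda\geq1$ and asymptotically linear in the larger size. The class contains Smoluchowski's shear kernel and gelling kernels of every degree $\lambda>1$, and no closeness to a solvable kernel is required. For $\lambda=1$ we determine which kernels have a profile of finite mass, and we obtain profiles with every algebraic tail below a critical exponent. The proof is a fixed point argument in a cone, combined with a weak Harnack-type inequality. Two examples are worked out; in the second one the gelation exponent differs from the classical prediction $(\lambda+3)/2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the self-similar solutions of Smoluchowski's coagulation equation, which we write in the flux form
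\begin{equation}\label{eq:smol}
\partial_t\int_x^\infty zf(t,z)\,dz=J[f(t,\cdot)](x),\qquad
J[f](x)=\int_0^x\!\int_{x-y}^\infty yK(y,z)f(y)f(z)\,dz\,dy.
\end{equation}
Here $f(t,x)\geq0$ is the concentration of clusters of size $x>0$, and the rate kernel $K$ is symmetric and homogeneous of degree $\lambda\geq1$. A function
\begin{equation}\label{eq:ansatz}
f(t,x)=\xi(t)^{-2-\theta}\,\Phi\big(x/\xi(t)\big),\qquad \xi'=\xi^{\lambda-\theta},
\end{equation}
satisfies \eqref{eq:smol} precisely when
\begin{equation}\label{eq:profile}
x^2\Phi(x)=\theta\int_x^\infty z\Phi(z)\,dz+J[\Phi](x),\qquad x>0.
\end{equation}
Both the profile $\Phi$ and the exponent $\theta\geq0$ are unknown. We consider the kernels
\begin{equation}\label{eq:K}
K(x,y)=x^{\lambda-1}y\,\kappa(x/y)\ \text{ for }x\leq y,\qquad \kappa\in C[0,1],\quad \kappa\geq0,\quad \kappa(0)=1.
\end{equation}
Any positive value of $\kappa(0)$ reduces to this one on multiplying $\Phi$ by a constant. For the exponential decay we use, in addition, the one-sided condition
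\begin{equation}\label{eq:L}
\kappa(s)\geq1-\ell s\ \text{ on }[0,1],\ \text{ for some }\ell\geq1.
\end{equation}
Both assumptions hold for the kernels
\begin{equation}\label{eq:examples}
(x^{1/3}+y^{1/3})^3,\qquad (x^{1/3}+y^{1/3})^2\,|x^{1/3}-y^{1/3}|,\qquad x^{\lambda-1}y+xy^{\lambda-1}\quad(1<\lambda<2).
\end{equation}
The first one goes back to Smoluchowski \cite{Smo} and describes coagulation in a shear flow. The second one describes drops whose settling speed is proportional to their radius. The third one produces \emph{gelation}, that is, a transfer of mass to infinite size in finite time \cite{EMP}. Other models can be found in \cite{BLL,Ley}.

The scaling theory of van Dongen and Ernst \cite{vDE} describes the late stages of coagulation by means of an exponentially decaying self-similar profile, whose existence it takes for granted. For large classes of kernels of degree $\lambda<1$ such profiles were constructed by Fournier and Lauren\c cot \cite{FL} and by Escobedo, Mischler and Rodriguez Ricard \cite{EMR}; profiles with algebraic tails were found later in \cite{NV}.

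For $\lambda\geq1$ the problem has remained largely open. The solvable kernels $x+y$ and $xy$ have a one-parameter family of profiles with algebraic tails, which ends at an exponentially decaying profile, see Bertoin \cite{Ber} and Menon and Pego \cite{MP}. The formal analysis in \cite{HNV} suggests the same picture for the kernels \eqref{eq:K} with $\lambda=1$. The closest rigorous result is due to Bonacini, Niethammer and Vel\'azquez \cite{BNV1}, who constructed profiles with tail $x^{-2-\rho}$ for \emph{small} $\rho>0$ and excluded large values of $\rho$. For $\lambda>1$, Breschi and Fontelos \cite{BF} treated the perturbation $(xy)^{1-\eps}$ of the multiplicative kernel, and the diagonal kernel of large degree was handled by shooting in \cite{BNV2}. To our knowledge, no exponentially decaying profile has been constructed for a kernel of the form \eqref{eq:K} other than the two solvable ones.

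Our main result, Theorem \ref{thm:main}, states that \emph{every} kernel satisfying \eqref{eq:K} and \eqref{eq:L} has a continuous, positive, exponentially decaying profile. For $\lambda=1$ the profile has finite mass. For $\lambda>1$ we have $0<\theta<\lambda-1$, so that $\xi$ blows up in finite time, and at that time the solution \eqref{eq:ansatz} becomes a pure power $cx^{-2-\theta}$.

The localization step is in the spirit of the work of Infante and Maciejewski \cite{IM} on parabolic systems with nonlocal initial conditions. They localize a fixed point in a cone from above by a norm and from below by a weaker, positively homogeneous functional, which is made effective by a weak Harnack-type inequality. In our setting the norm is a high moment, the functional is a low moment, and the Harnack-type inequality is Lemma \ref{lem:harnack}. Two further devices are needed. The exponent $\theta$ is encoded as an atom at size zero, which turns \eqref{eq:profile} into a quadratic eigenvalue problem for a probability measure. The scale is fixed by a source placed at a large size, whose strength depends nonlocally on the unknown.

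We also prove multiplicity and non-existence results. For $\lambda=1$ they extend the range of tail exponents in \cite{BNV1} up to the first exponentially decaying profile, and they decide which kernels have a profile of finite mass. We do not treat uniqueness or stability, nor the gelling kernels with $\kappa(0)=0$, such as $(xy)^{\lambda/2}$ with $1<\lambda<2$.

The paper ends with explicit bounds for the first and the third kernel in \eqref{eq:examples}.

\section{An abstract existence theorem}
Let $E$ be a Banach space, ordered by a closed convex cone $P$; we write $u\preceq v$ when $v-u\in P$. Let $\fl\cdot\colon P\to[0,\infty]$ be positively homogeneous and monotone. We shall use the fact that a continuous self-map $N$ of a nonempty compact convex set $C\subset E$ has fixed point index $\mathrm{ind}_C(N,C)=1$, and hence a fixed point (Schauder's theorem), see \cite[\S12]{GD}.

The following Theorem is an analogue of \cite[Theorem 2.7]{IM} for an equation with a free parameter.

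\begin{thm}\label{thm:abstract}
Let $C\subset P$ be nonempty, compact and convex, and let $\fl\cdot$ be finite and continuous on $C$. Let $e\in P$ satisfy $0<\fl e<\infty$, and let $S\colon C\times[0,1]\to C$ be a continuous map such that
\begin{equation}\label{eq:abstract}
\fl{S(u,0)}\leq1\quad\text{and}\quad \beta e\preceq S(u,\beta)\qquad\text{for all }u\in C,\ \beta\in[0,1].
\end{equation}
Then there exist $u\in C$ and $0\leq\beta\leq(1+\fl e)^{-1}$ with $u=S(u,\beta)$ and $\fl u=1-\beta$.
\end{thm}

\begin{proof}
Put $\beta(u)=\max\{1-\fl u,0\}$, $N(u)=S(u,\beta(u))$ and $r=\fl e/(1+\fl e)$. The map $N$ has a fixed point $u\in C$. If $\fl u<r$, then
\[\fl u=\fl{N(u)}\geq(1-r)\fl e=r,\]
which is impossible. If $\fl u>1$, then $\fl u=\fl{S(u,0)}\leq1$, which is impossible too. Hence $r\leq\fl u\leq1$, and we take $\beta=\beta(u)$.
\end{proof}

\begin{rem}
In the application $\beta$ is the strength of an artificial source, which is removed by letting $\fl e\to\infty$. The sets $C$ grow in this limit and their compactness is lost. It is the Harnack-type inequality that allows the lower bound on $\fl u$ to survive.
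\end{rem}

\section{The coagulation equation}
Unless otherwise stated, we assume \eqref{eq:K}. We put
\[\gamma=\lambda-1,\qquad c_0=2^\gamma\max\kappa,\qquad w_n=1+\frac1{n+\gamma}\ \ (n>-\gamma),\qquad w_\infty=1.\]
Note that $w_n$ is strictly decreasing in $n$.

\begin{defin}
A \emph{profile} is a pair $(\theta,\Phi)$, with $\theta\geq0$ and $\Phi\geq0$ measurable, such that \eqref{eq:profile} holds almost everywhere and
\[0<M:=\int_0^\infty x^\lambda\Phi(x)\,dx<\infty.\]
Its \emph{order} is the number $\rho=\frac{\theta+M}{1-M}-\gamma$ if $M<1$, and $\rho=\infty$ otherwise. The profile \emph{decays exponentially} if $\int_0^\infty e^{ax}x^\lambda\Phi(x)\,dx<\infty$ for some $a>0$.
\end{defin}

We first rewrite \eqref{eq:profile} in terms of measures. For $0\leq y\leq z$ with $z>0$, put $s=y/z$ and define a measure $b_{y,z}=b_{z,y}$ on $(0,\infty)$ by
\begin{equation}\label{eq:b}
\int\varphi\,db_{y,z}=\kappa(s)\left(\int_s^{1+s}\varphi(zt)\,t^{\gamma-1}dt+\int_0^1\varphi(z+ry)(1+rs)^{\gamma-1}dr\right).
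\end{equation}
Put also $b_{0,0}=0$. The measure $b_{y,z}$ is concentrated on $[y,y+z]$. When $y>0$, its density with respect to $dx/x$ is
\begin{equation}\label{eq:density}
\kappa(s)\Big(\frac xz\Big)^\gamma\Big(\chi_{(y,y+z)}(x)+\frac zy\,\chi_{(z,y+z)}(x)\Big).
\end{equation}
For a finite measure $\mu$ on $[0,\infty)$ we set
\[B(\mu)=\frac12\iint b_{y,z}\,d\mu(y)\,d\mu(z).\]
The operator $B$ commutes with dilations of the size variable.

Let $\PP$ be the set of probability measures on $[0,\infty)$. For $\varphi\in C_c(0,\infty)$ the integral \eqref{eq:b} is a bounded continuous function of $(y,z)\in[0,\infty)^2$ that vanishes near the origin. Therefore
\begin{equation}\label{eq:cont}
\mu_j\to\mu\text{ weakly in }\PP\implies B(\mu_j)\to B(\mu)\text{ vaguely on }(0,\infty).
\end{equation}
We write $m_n(\mu)=\int x^n\,d\mu$. For $n+\gamma>0$, formula \eqref{eq:b} gives $m_n(b_{y,z})=z^n\psi_n(s)$, where
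\[\psi_n(s)=\kappa(s)\,\frac{(1+s)^{n+\lambda}-1-s^{n+\lambda}}{(n+\gamma)s},\qquad \psi_n\in C[0,1],\qquad\psi_n(0)=w_n.\]
In double integrals $s$ stands for $(y\wedge z)/(y\vee z)$. Thus, for $\mu\in\PP$ and $n>0$,
\begin{equation}\label{eq:moments}
m_n(B(\mu))=\frac12\iint(y\vee z)^n\psi_n(s)\,d\mu\,d\mu,\qquad m_n(\mu)=\frac12\iint(y\vee z)^n(1+s^n)\,d\mu\,d\mu.
\end{equation}

We shall study the eigenvalue problem
\begin{equation}\label{eq:eigen}
w\mu=B(\mu)\ \text{ on }(0,\infty),\qquad w>0,\quad\mu\in\PP\setminus\{\delta_0\}.
\end{equation}
No equation is imposed at the origin, where $\mu$ may have an atom. Atoms at size zero also occur, for a different purpose, in the theory of the solvable kernels \cite{Ber,MP2}.

\begin{prop}\label{prop:equiv}
If $(\theta,\Phi)$ is a profile and $d\nu=x^\lambda\Phi\,dx$, then
\begin{equation}\label{eq:corresp}
\mu=\frac{\theta\delta_0+\nu}{\theta+M},\qquad w=\frac{1+\theta}{\theta+M}
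\end{equation}
solve \eqref{eq:eigen}. We have $w=w_\rho$ if the order $\rho$ is finite, and $w\leq1$ otherwise. Conversely, every solution of \eqref{eq:eigen} with $w\geq1$ comes from a profile in this way.
\end{prop}

\begin{proof}
Let $\nu$ be a measure on $(0,\infty)$ of mass $M\in(0,\infty)$, and put $g(x)=\int_{(x,\infty)}(x/z)^\gamma d\nu(z)$. Formula \eqref{eq:b} with $y=0$ gives
\[B(\theta\delta_0+\nu)=\theta g\,\frac{dx}x+\theta\nu+B(\nu).\]
Hence the pair \eqref{eq:corresp} solves \eqref{eq:eigen} if and only if
\begin{equation}\label{eq:nu}
\nu=\theta g\,\frac{dx}x+B(\nu).
\end{equation}
The right-hand side of \eqref{eq:nu} is absolutely continuous, by \eqref{eq:density}, so every solution has the form $d\nu=x^\lambda\Phi\,dx$. For such $\nu$ and $y<z$ we have
\[K(y,z)\Phi(y)\Phi(z)\,dy\,dz=\kappa(s)\,y^{-1}z^{-\gamma}\,d\nu(y)\,d\nu(z).\]
It follows that $B(\nu)=x^\gamma J[\Phi]\,dx/x$, and \eqref{eq:nu} is the equation \eqref{eq:profile} multiplied by $x^\gamma$. The relation between $w$ and $\rho$ follows from $w-1=(1-M)/(\theta+M)$.

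Finally, if $(w,\mu)$ solves \eqref{eq:eigen} and $w\geq1$, then $w>\mu(\{0\})$. We obtain \eqref{eq:corresp} by writing $\mu/(w-\mu(\{0\}))=\theta\delta_0+\nu$.
\end{proof}

\begin{lem}\label{lem:endpoint}
Let $\mu\neq0$ be a finite measure with $a:=\min\operatorname{supp}\mu>0$, and let $w>0$. Then $B(\mu)([a,a+\eps])<w\mu([a,a+\eps])$ for all small $\eps>0$.
\end{lem}

\begin{proof}
Let $I=[a,a+\eps]$ with $\eps\leq a$, and let $a\leq y\leq z$. On $I$ the density \eqref{eq:density} is at most $3c_0$, and it vanishes unless $y\in I$. Thus
\[B(\mu)(I)\leq3c_0\log(1+\eps/a)\,\mu([a,\infty))\,\mu(I).\]
Since $\mu(I)>0$, the conclusion follows.
\end{proof}

The next Proposition collects the properties shared by all profiles.

\begin{prop}\label{prop:properties}
Let $(\theta,\Phi)$ be a profile.
\begin{enumerate}[\upshape(a)]
\item After a change on a null set, $\Phi$ is continuous and positive, and \eqref{eq:profile} holds for all $x>0$. If the profile decays exponentially, then $\Phi(x)=O(e^{-ax})$ as $x\to\infty$, for some $a>0$.
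\item If $\lambda=1$, then $\theta=0$ and $\Phi(x)=x^{M-2+o(1)}$ as $x\to0$.
\item If $\lambda>1$, then $0<\theta<\lambda-1$ and $x^{2+\theta}\Phi(x)$ has a finite positive limit as $x\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h(x)=x^{\lambda+1}\Phi(x)$ and $F(x)=\nu((0,x))$, so that $d\nu=h\,dx/x$. By \eqref{eq:density} and \eqref{eq:nu} we have $h=\theta g+h_1+h_2$ almost everywhere, where
\begin{align*}
h_1(x)&=\int_0^x\int_{y\vee(x-y)}^\infty\kappa(y/z)(x/z)^\gamma\,d\nu(z)\,d\nu(y),\\
h_2(x)&=\int_0^x\frac1y\int_{y\vee(x-y)}^x\kappa(y/z)(x/z)^\gamma h(z)\,dz\,d\nu(y).
\end{align*}
In both integrals $z\geq x/2$.

(a) Fix $\eta\in(0,1]$ with $c_0F(\eta)\leq1/4$ and extend $h$ by zero to the negative axis. Splitting $h_2$ at $y=\eta$, we obtain
\begin{equation}\label{eq:A}
h(x)\leq c(1+x)\,\nu((x/2,\infty))+Ah(x),\qquad Ah(x):=c_0\int_0^\eta\frac1y\int_{x-y}^xh(z)\,dz\,d\nu(y).
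\end{equation}
The operator $A$ is the convolution with a nonnegative function supported in $[0,\eta]$, whose integral is at most $1/4$. For every $X>0$ we have $h\in L^1(0,X)$, hence $A^jh\to0$ in $L^1(0,X)$. Iterating \eqref{eq:A}, we see that $h$ is essentially bounded on $(0,X)$. By dominated convergence $g$, $h_1$ and $h_2$ are continuous, and we redefine $h$ accordingly.

If $\int e^{3ax}d\nu<\infty$ with $0<a\leq1/2$, then the first term on the right of \eqref{eq:A} is $O(e^{-ax})$, and $A(e^{-a\,\cdot})\leq\frac12e^{-a\,\cdot}$. The same iteration gives $h(x)=O(e^{-ax})$.

We turn to the positivity. We have $F(x)>0$ for all $x>0$: this follows from $h\geq\theta g$ if $\theta>0$, and from Lemma \ref{lem:endpoint} if $\theta=0$. Let $z^*=\sup\operatorname{supp}\nu$. Since $\kappa>0$ near $0$, the pairs with $y$ small and $z>x$ show that $h_1(x)>0$ for $x<z^*$. If $z^*$ were finite, the pairs with $y$ small and $z^*-y<z<z^*$ would give $h(z^*)>0$, against the continuity of $h$. Hence $h\geq h_1>0$ everywhere.

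For the remaining parts we record the estimate
\begin{equation}\label{eq:small}
0<h(x)-\theta g(x)\leq c_0F(x)\Big(g(x/2)+\sup_{[x/2,x]}h\Big),
\end{equation}
in which the two terms bound $h_1$ and $h_2$ respectively.

(b) Here $g(x)\to M$ as $x\to0$, so $g\,dx/x$ has infinite mass and \eqref{eq:nu} forces $\theta=0$. By \eqref{eq:small}, $h(x)\to0$ as $x\to0$, and therefore $h_2=o(F)$. The inner integral in $h_1$ tends to $M$, uniformly for $y<x$. Thus $xF'(x)=h(x)=(M+o(1))F(x)$, which gives $h(x)=x^{M+o(1)}$.

(c) The mass of $g\,dx/x$ is $M/\gamma$, so $h>\theta g$ yields $\theta<\gamma$. For $y\leq z$, the number $b_{y,z}((0,x))$ is at most $c\min\{1,(x/z)^\gamma\}$ and vanishes unless $y<x$. If $\theta=0$, then \eqref{eq:nu} gives
\[F(x)\leq cF(x)\int\min\{1,(x/z)^\gamma\}\,d\nu(z),\]
which is false for small $x$. Hence $\theta>0$.

Put $\sigma=\gamma-\theta$ and fix $\sigma'\in(\sigma/2,\sigma)$. For $0<\eps<x_0\leq1$ let $\omega(x)=(x\vee\eps)^{\sigma'}$ and $H=\sup_{(0,x_0]}h/\omega<\infty$. Since $\omega(z)\leq(z/x)^{\sigma'}\omega(x)$ for $z\geq x$, we have
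\[g(x)\leq\omega(x)\Big(\frac H{\gamma-\sigma'}+Mx_0^{-\gamma}\Big)\quad\text{for }x\leq x_0.\]
Inserting this in \eqref{eq:small}, we get
\[H\leq\big(\theta+c_0F(x_0)\big)\Big(\frac H{\gamma-\sigma'}+Mx_0^{-\gamma}\Big)+c_0F(x_0)H.\]
As $\theta<\gamma-\sigma'$, a small $x_0$ gives a bound on $H$ independent of $\eps$. Consequently $h$, $g$ and $F$ are $O(x^{\sigma'})$ at the origin, and $h-\theta g=O(x^{2\sigma'})$ by \eqref{eq:small}. From $xg'=\gamma g-h$ we obtain
\[(x^{-\sigma}g)'=-x^{-\sigma-1}(h-\theta g),\]
which is negative and integrable near $0$. Therefore $x^{-\sigma}g$ has a finite positive limit at $0$, and so has $x^{-\sigma}h=x^{2+\theta}\Phi$.
\end{proof}

We now establish the estimates from above and from below for the operator $B$. The first one is a moment inequality of Povzner type.

\begin{lem}\label{lem:upper}
Let $0<q<n$ and $\eps>0$. There exists $c>0$ such that
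\[\int x^n\omega\,dB(\mu)\leq(w_n+\eps)\int\omega\,d\mu\int x^n\omega\,d\mu+c\int x^q\omega\,d\mu\int x^{n-q}\omega\,d\mu\]
for all $\mu\in\PP$ and all nondecreasing $\omega>0$ with $\omega(y+z)\leq\omega(y)\omega(z)$. In particular,
\begin{equation}\label{eq:upper}
m_n(B(\mu))\leq(w_n+\eps)\,m_n(\mu)+c\,m_q(\mu)\,m_n(\mu)^{1-q/n}.
\end{equation}
\end{lem}

\begin{proof}
By continuity, $\psi_n(s)\leq w_n+\eps+cs^q$ on $[0,1]$ for some $c$. Since $b_{y,z}$ is concentrated on $(0,y+z]$,
\[\int x^n\omega\,db_{y,z}\leq\Big((w_n+\eps)(y^n+z^n)+c\,(y^qz^{n-q}+z^qy^{n-q})\Big)\omega(y)\omega(z).\]
Integration gives the first assertion. For the second, take $\omega=1$ and use Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:harnack}
Let $0<q<p$ and $0<\bar w<w_p$. There exists $c>0$ such that every $\mu\in\PP$ with $\bar w\mu\geq B(\mu)$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:harnack}
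m_p(\mu)^{1/p}\leq c\,m_q(\mu)^{1/q}<\infty.
\end{equation}
\end{lem}

\begin{proof}
Choose $w'<w_p$ and $\eta\in(0,1)$ with $(1-\eta)w'>\bar w$. For $L>0$ let $\varphi(x)=(x\wedge L)^p$. This function is nondecreasing and $\varphi(zt)\geq t^p\varphi(z)$ for $t\leq1$. By \eqref{eq:b}, for $y\leq z$,
\[\int\varphi\,db_{y,z}\geq\varphi(z)\,\kappa(s)\left(\int_s^1t^{p+\gamma-1}dt+\int_0^1(1+rs)^{\gamma-1}dr\right).\]
The factor multiplying $\varphi(z)$ tends to $w_p$ as $s\to0$, so it is at least $w'$ for $s\leq s_0$, where $s_0\in(0,1)$.

Let $a>0$ be any number with $\mu((a,\infty))\leq\eta$. Then $\mu([0,s_0z])\geq1-\eta$ for $z\geq a/s_0$, and
\[\bar w\int\varphi\,d\mu\geq w'\int\varphi(z)\,\mu([0,s_0z])\,d\mu(z)\geq(1-\eta)w'\left(\int\varphi\,d\mu-(a/s_0)^p\right).\]
Letting $L\to\infty$, we obtain $m_p(\mu)\leq c\,a^p$. In particular $m_q(\mu)$ is finite. Unless $\mu=\delta_0$, Markov's inequality allows the choice $a=(m_q(\mu)/\eta)^{1/q}$.
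\end{proof}

\begin{rem}
The reverse H\"older inequality \eqref{eq:harnack} takes the place of the weak Harnack-type inequality in \cite[Remark 3.9]{IM}. It matters that it holds for all \emph{supersolutions}, because it is then unaffected by a nonnegative source. It relies on $\kappa(0)>0$.
\end{rem}

The number $w_n$ also separates algebraic from exponential decay. The proof uses a continuity argument of the kind employed for the Boltzmann equation in \cite{ACGM}.

\begin{lem}\label{lem:exp}
Let $(w,\mu)$ solve \eqref{eq:eigen}. If $m_n(\mu)<\infty$ for some $n>0$ with $w_n<w$, then $\int e^{ax}d\mu<\infty$ for some $a>0$.
\end{lem}

\begin{proof}
Put $\eps=(w-w_n)/3$, $\omega(x)=e^{a(x\wedge L)}$ and $Z(a)=\int x^n\omega\,d\mu$. For fixed $L$, the function $Z$ is finite and continuous on $[0,\infty)$. Lemma \ref{lem:upper} with $q=n/2$ gives
\[wZ\leq(w_n+\eps)Z\int\omega\,d\mu+c\left(\int x^{n/2}\omega\,d\mu\right)^2.\]
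Splitting the integrals at $x=a^{-1/2}$, we find
\[\int\omega\,d\mu\leq e^{\sqrt a}+a^{n/2}Z,\qquad\int x^{n/2}\omega\,d\mu\leq e^{\sqrt a}\,m_{n/2}(\mu)+a^{n/4}Z.\]
Put $Z_1=c\,(m_{n/2}(\mu)+1)^2/\eps$ and fix $Z_0>\max\{Z_1,m_n(\mu)\}$. There is $a_0>0$, independent of $L$, such that for $0<a\leq a_0$ the bound $Z(a)\leq Z_0$ implies $wZ\leq(w-\eps)Z+\eps Z_1$, that is $Z(a)\leq Z_1$. Hence $Z$ does not take the value $Z_0$ on $[0,a_0]$. Since $Z(0)<Z_0$, we have $Z(a_0)<Z_0$, and we let $L\to\infty$.
\end{proof}

\subsection{Existence results}
All our existence results follow from the next alternative.

\begin{thm}\label{thm:alternative}
Let $0<\rho\leq\infty$. Then there exists a profile of order $\rho$, or an exponentially decaying profile of order smaller than $\rho$.
\end{thm}

\begin{proof}
Fix $0<q<p<\rho$. For an integer $R\geq2$ put $v=w_\rho+1/R>1$. Choose $n>q$ and $\eps>0$ with $w_n+\eps<v$, let $c$ be the constant in \eqref{eq:upper}, and take $\Lambda$ so large that
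\begin{equation}\label{eq:Lambda}
\frac1v\Big((w_n+\eps)\Lambda+c\,(1+R^q)\Lambda^{1-q/n}\Big)+R^n\leq\Lambda.
\end{equation}
The set
\[C=\{\mu\in\PP:\ m_q(\mu)\leq1+R^q,\ m_n(\mu)\leq\Lambda\}\]
is nonempty, convex and weakly compact. We identify $\mu$ with its tail $u(x)=\mu((x,\infty))$. This embeds $C$, affinely and homeomorphically, in the cone $P$ of nonnegative functions in $E=L^1((0,\infty),e^{-x}dx)$. We take
\[\fl u=\int_0^\infty qx^{q-1}u(x)\,dx,\qquad e=\chi_{(0,R)}.\]
Then $\fl\mu=m_q(\mu)$ and $\fl e=R^q$.

For a measure $\nu$ on $(0,\infty)$ with $m_q(\nu)<\infty$, let $\Pi\nu\in\PP$ be the measure with tail $\min\{1,\nu((x,\infty))\}$. We always have $\Pi\nu\leq\nu$ on $(0,\infty)$. If the mass of $\nu$ is at most $1$, then $\Pi$ only adds an atom at the origin. Otherwise $\Pi$ discards the smallest sizes, and $\min\operatorname{supp}\Pi\nu>0$. Define
\[w(\mu)=\max\{v,\ m_q(B(\mu))\},\qquad S(\mu,\beta)=\Pi\left(\frac{B(\mu)}{w(\mu)}+\beta\delta_R\right).\]
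We have $m_q(S(\mu,\beta))\leq1+\beta R^q$, and the tail of $S(\mu,\beta)$ is at least $\beta$ on $(0,R)$. Thus \eqref{eq:abstract} holds. By \eqref{eq:upper} and \eqref{eq:Lambda}, $S$ maps $C\times[0,1]$ into $C$.

To check the continuity, let $\mu_j\to\mu$ in $C$ and $\beta_j\to\beta$. The bound on $m_n$ and \eqref{eq:moments} give $m_q(\mu_j)\to m_q(\mu)$ and $m_q(B(\mu_j))\to m_q(B(\mu))$. In particular the measures $B(\mu_j)$ are uniformly small near infinity. By \eqref{eq:cont} their tails converge almost everywhere to the tail of $B(\mu)$. Hence $S(\mu_j,\beta_j)\to S(\mu,\beta)$ in $E$.

Theorem \ref{thm:abstract} now provides $\mu_R\in C$ and $0\leq\beta_R\leq R^{-q}$ with
\[\mu_R=S(\mu_R,\beta_R),\qquad m_q(\mu_R)=1-\beta_R.\]
Write $w=w(\mu_R)$. We claim that $\Pi$ discards nothing at this fixed point. Otherwise $a=\min\operatorname{supp}\mu_R$ is positive, and $a\leq1<R$ because $m_q(\mu_R)\leq1$. Then $w\mu_R\leq B(\mu_R)$ near $a$, which contradicts Lemma \ref{lem:endpoint}. Therefore
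\begin{equation}\label{eq:source}
w\mu_R=B(\mu_R)+w\beta_R\delta_R\quad\text{on }(0,\infty).
\end{equation}

Suppose that $\beta_R=0$ for some $R$. Then $(w,\mu_R)$ solves \eqref{eq:eigen}, with $w\geq v>\max\{w_\rho,w_n\}$ and $m_n(\mu_R)<\infty$. Proposition \ref{prop:equiv} and Lemma \ref{lem:exp} give an exponentially decaying profile of order smaller than $\rho$.

Suppose instead that $\beta_R>0$ for all $R$. By \eqref{eq:source}, $m_q(B(\mu_R))\leq w(1-\beta_R)<w$, so that $w=v=w_\rho+1/R$. Fix $\bar w\in(w_\rho,w_p)$. For large $R$ we have $\bar w\mu_R\geq B(\mu_R)$, and Lemma \ref{lem:harnack} bounds $m_p(\mu_R)$ independently of $R$. Along a subsequence, $\mu_R$ converges weakly to some $\mu\in\PP$, and $m_q(\mu)=1$ since $q<p$. By \eqref{eq:cont} and \eqref{eq:source}, the pair $(w_\rho,\mu)$ solves \eqref{eq:eigen}. Proposition \ref{prop:equiv} gives a profile of order $\rho$.
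\end{proof}

\begin{lem}\label{lem:finite}
If \eqref{eq:L} holds, then every profile has finite order.
\end{lem}

\begin{proof}
Let $\mu$ correspond to a profile of infinite order. Then $\mu\geq B(\mu)$ on $(0,\infty)$, and all the moments $m_n=m_n(\mu)$ are finite by Lemma \ref{lem:harnack}. Put $s_0=1/(2\ell)$. For $n\geq1$ and $k=n+\lambda$ we have $w_n\leq2$ and $(1+s)^k\geq1+ks+\frac12k(k-1)s^2$. Hence, for all large $n$,
\[\psi_n(s)\geq(1-\ell s)\big(w_n+(k/2-1)s\big)\geq w_n+\frac{4s}{s_0}\qquad\text{for }0\leq s\leq s_0.\]
Choose $z_0$ with $\int_{[0,s_0z_0]}y\,d\mu\geq m_1/2$. For $z\geq z_0$, Markov's inequality yields
\[\int_{[0,s_0z]}\psi_n(y/z)\,d\mu(y)\geq w_n\Big(1-\frac{m_1}{s_0z}\Big)+\frac{2m_1}{s_0z}\geq w_n.\]
By \eqref{eq:moments} we obtain $m_n\geq m_n(B(\mu))\geq w_n(m_n-z_0^n)$, that is $m_n\leq(n+\lambda)z_0^n$ for all large $n$. Then $\mu$ is supported in $[0,z_0]$, contrary to Proposition \ref{prop:properties}(a).
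\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\lambda\geq1$ and let $K$ satisfy \eqref{eq:K}. Then \eqref{eq:profile} has a solution $(\theta,\Phi)$, with $\Phi$ continuous and positive, such that $\int_0^\infty x^k\Phi(x)\,dx<\infty$ for all $k\geq\lambda$. If \eqref{eq:L} holds, then the solution can be chosen so that $M<1$ and
\[\Phi(x)=O(e^{-ax})\quad\text{as }x\to\infty,\ \text{ for some }a>0.\]
Moreover:
\begin{enumerate}[\upshape(i)]
\item If $\lambda=1$, then $\theta=0$ and $\Phi(x)=x^{M-2+o(1)}$ as $x\to0$. The function $e^{-2t}\Phi(e^{-t}x)$ solves \eqref{eq:smol} and has constant mass $M$.
\item If $\lambda>1$, then $\theta>0$, $\sigma:=\lambda-1-\theta>0$, and $\Phi(x)\sim cx^{-2-\theta}$ as $x\to0$, with $c>0$. The function \eqref{eq:ansatz} with $\xi(t)=(\sigma(T-t))^{-1/\sigma}$ solves \eqref{eq:smol} for $t<T$, and
\[\int_0^\infty x^\lambda f(t,x)\,dx=\frac M{\sigma(T-t)},\qquad\lim_{t\to T}f(t,x)=cx^{-2-\theta}.\]
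\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:alternative} with $\rho=\infty$. In both cases all the moments in question are finite; for a profile of infinite order this follows from Lemma \ref{lem:harnack}. Under \eqref{eq:L}, Lemma \ref{lem:finite} leaves only the second case. The other assertions follow from Proposition \ref{prop:properties} and \eqref{eq:ansatz}.
\end{proof}

\begin{rem}
In case (ii) the mass carried by the small clusters is infinite. The same is true of the classical profile for $K=xy$, which is a multiple of $x^{-5/2}e^{-x/2}$ and has $\theta=M=1/2$.
\end{rem}

The following Theorem is a multiplicity result. The order is invariant under the scaling $\Phi\mapsto a^{1+\lambda}\Phi(a\,\cdot)$, so profiles of different orders are not rescalings of each other.

\begin{thm}\label{thm:family}
Assume \eqref{eq:K} and \eqref{eq:L}, and let $\rho_*$ be the infimum of the orders of the exponentially decaying profiles.
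\begin{enumerate}[\upshape(a)]
\item The infimum is attained. In particular $\rho_*>1-\lambda$, so that $\rho_*>0$ when $\lambda=1$.
\item For every $\rho\in(0,\rho_*)$ there is a profile of order $\rho$. The integral $\int_0^\infty x^{\lambda+p}\Phi\,dx$ is finite for $0<p<\rho$ and infinite for $p>\rho$.
\item If $\kappa(s)=1+O(s^\alpha)$ as $s\to0$, for some $\alpha>0$, then the profiles in \emph{(b)} satisfy
\[\int_x^\infty z^\lambda\Phi(z)\,dz\sim c\,x^{-\rho}\quad\text{as }x\to\infty,\ \text{ with }c>0.\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Take exponentially decaying profiles whose orders form a nonincreasing sequence with limit $\rho_*$. Let $(w^{(j)},\mu_j)$ be the corresponding solutions of \eqref{eq:eigen}, dilated so that $m_1(\mu_j)=1$. The sequence $w^{(j)}>1$ is nondecreasing, and $w^{(j)}=m_1(B(\mu_j))\leq\max\psi_1$. Choose $n>1$ and $\eps>0$ with $w_n+\eps<w^{(1)}$. By \eqref{eq:upper} with $q=1$, the moments $m_n(\mu_j)$ are bounded. A subsequence therefore converges to a solution of \eqref{eq:eigen} with $w=\lim w^{(j)}$ and finite $n$-th moment, to which Lemma \ref{lem:exp} applies.

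(b) For $\rho<\rho_*$ the second case of Theorem \ref{thm:alternative} cannot occur, so there is a profile of order $\rho$. It does not decay exponentially. The assertions on the moments follow from Lemmas \ref{lem:harnack} and \ref{lem:exp}.

(c) We use the standard Mellin transform method. We may assume that $\alpha\leq\min\{1,\rho/2\}$. The identities \eqref{eq:moments} remain valid for complex exponents $\zeta$ with $0<\operatorname{Re}\zeta<\rho$, and they give
\[(w_\rho-w_\zeta)\,m_\zeta(\mu)=\frac12\iint(y\vee z)^\zeta\big(\psi_\zeta(s)-w_\zeta(1+s^\zeta)\big)\,d\mu\,d\mu.\]
The bracket under the integral is $O(s^\alpha)$, locally uniformly for $\operatorname{Re}\zeta>\rho/2$. The integral is thus dominated by a multiple of $m_\alpha(\mu)\,m_{\operatorname{Re}\zeta-\alpha}(\mu)$, and it is holomorphic in the strip $\rho/2<\operatorname{Re}\zeta<\rho+\alpha$. Since
\[w_\rho-w_\zeta=\frac{\zeta-\rho}{(\rho+\gamma)(\zeta+\gamma)},\]
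the function $\int_1^\infty x^\zeta d\mu$ extends to this strip with at most a simple pole at $\rho$.

By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, \S5]{Wid}. In view of (b), the pole is present, with principal part $c_1/(\rho-\zeta)$ and $c_1>0$. The Wiener--Ikehara theorem \cite[Chapter V, \S17]{Wid} states that a nondecreasing function $V$ satisfies $V(x)\sim c_1x$ if $\int_1^\infty x^{-\zeta}dV$ converges for $\operatorname{Re}\zeta>1$ and differs from $c_1/(\zeta-1)$ by a function continuous on $\operatorname{Re}\zeta\geq1$. We apply it to $V(x)=\int_1^xz^{\rho+1}d\mu(z)$. An integration by parts then gives $\mu((x,\infty))\sim(c_1/\rho)x^{-\rho}$.
\end{proof}

\subsection{Non-existence results}
We begin with upper bounds for the order. For $\lambda=1$, a result of the type of part (a) below was obtained in \cite{BNV1}.

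\begin{thm}\label{thm:nonexistence}
\begin{enumerate}[\upshape(a)]
\item If \eqref{eq:L} holds, then there is $\bar\rho<\infty$ such that no profile has order greater than $\bar\rho$.
\item If $\psi_n(s)\geq w_n(1+s^n)$ on $[0,1]$ for some $n>0$, then no profile has order greater than $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Otherwise, by Lemma \ref{lem:finite}, there are solutions $(w^{(j)},\mu_j)$ of \eqref{eq:eigen} with $w^{(j)}\to1$. By Lemma \ref{lem:harnack}, for large $j$ we can dilate them so that $m_1(\mu_j)=1$, and then $m_2(\mu_j)$ is bounded. A subsequence converges to a solution of \eqref{eq:eigen} with $w=1$. This contradicts Lemma \ref{lem:finite}.

(b) For a profile of order greater than $n$ we have $w<w_n$, and $0<m_n(\mu)<\infty$ by Lemma \ref{lem:harnack}. On the other hand, \eqref{eq:moments} gives $w\,m_n(\mu)\geq w_nm_n(\mu)$.
\end{proof}

When $\lambda=1$, the assumption $\kappa(0)>0$ cannot be dropped. This obstruction is known from the formal theory \cite{vDE,HNV}. Together with Theorem \ref{thm:main} it gives a complete criterion.

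\begin{cor}
Let $K\geq0$ be continuous, symmetric and homogeneous of degree one, with $K(s,1)=k_0+O(s^\alpha)$ as $s\to0$ for some $\alpha>0$. Then \eqref{eq:profile} has a nontrivial nonnegative solution of finite mass if and only if $k_0>0$.
\end{cor}

\begin{proof}
If $k_0>0$, apply Theorem \ref{thm:main} to $K/k_0$.

Let $k_0=0$ and suppose that a profile exists. The derivation of \eqref{eq:nu} from \eqref{eq:profile} and Lemma \ref{lem:endpoint} do not use the value of $\kappa(0)$. As in Proposition \ref{prop:properties} we get $\theta=0$, $\nu=B(\nu)$, and $F(x)>0$ for all $x>0$. The mass of $b_{y,z}$ is at most $d(s):=\kappa(s)(1+\log(1+1/s))$, a bounded function that tends to $0$ as $s\to0$. Hence
\[F(x)\leq F(x)\int\sup\{d(s):\ 0<s\leq1\wedge(x/z)\}\,d\nu(z).\]
The last integral tends to $0$ as $x\to0$, a contradiction.
\end{proof}

\subsection{Two examples}
The identities \eqref{eq:moments} localize the unknown exponents explicitly.

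\begin{exa}
Let $K(x,y)=(x^{1/3}+y^{1/3})^3$ be the shear kernel. Then $\lambda=1$, $\kappa(s)=(1+s^{1/3})^3$ and $\psi_1=2\kappa$, so that
\[2(1+s)<\psi_1(s)<8(1+s)\quad\text{for }0<s<1.\]
Theorem \ref{thm:main} provides a positive, exponentially decaying profile. For every such profile, \eqref{eq:moments} with $n=1$ gives $2<w<8$, where $w=1/M$. Consequently
\[\frac17<\rho_*<1,\qquad\Phi(x)=x^{-\tau+o(1)}\ \text{ as }x\to0,\quad\text{with}\quad\frac32<\tau=2-M<\frac{15}8.\]
By Theorem \ref{thm:family} there is a profile with $\int_x^\infty z\Phi(z)\,dz\sim cx^{-\rho}$ for every $\rho\in(0,\rho_*)$, in particular for every $\rho\in(0,1/7]$. By Theorem \ref{thm:nonexistence}(b), no profile has order greater than $1$.
\end{exa}

\begin{exa}
Let $K(x,y)=x^\gamma y+xy^\gamma$ with $0<\gamma<1$. Then $\kappa(s)=1+s^{1-\gamma}$ and
\[\psi_{1-\gamma}(s)=2(1+s^{1-\gamma}),\qquad w_{1-\gamma}=2.\]
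By \eqref{eq:moments}, every exponentially decaying profile has $w=2$, that is $M=(1-\theta)/2$. Thus $\rho_*=1-\gamma$. Theorems \ref{thm:family} and \ref{thm:nonexistence}(b) show that a profile of order $\rho>0$ exists \emph{if and only if} $\rho\leq2-\lambda$.

Consider now the gelation exponent $\tau=2+\theta$ of an exponentially decaying profile. Since $t^{\gamma-1}$ is convex, Jensen's inequality in \eqref{eq:b} gives
\[\psi_0(s)\geq2\,(1+s^{1-\gamma})\Big(\frac{3(1+s)}4\Big)^{\gamma-1}\geq2\Big(\frac43\Big)^{1-\gamma}.\]
Taking the total mass in \eqref{eq:nu}, we obtain $M\geq\theta M/\gamma+(4/3)^{1-\gamma}M^2$, that is
\[\frac{1-\theta/\gamma}{1-\theta}\geq\frac12\Big(\frac43\Big)^{1-\gamma}.\]
The left-hand side decreases in $\theta$, so $\theta\geq\gamma/2$ would imply $(1-\gamma/2)(4/3)^{1-\gamma}\leq1$. This product decreases in $\gamma$, and for $\gamma=1/3$ its cube is $250/243>1$. Therefore
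\[2<\tau<\frac{\lambda+3}2\qquad\text{for }1<\lambda\leq\frac43.\]
The value $\tau=(\lambda+3)/2$ predicted by the classical scaling theory \cite{vDE} is thus incorrect for these profiles. Deviations from it had been observed numerically, for other gelling kernels, by Lee \cite{Lee}; see also \cite{BF,BNV2}.
\end{exa}

\end{document}
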